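# From delayed elastic linkages to the Gibbs measure: sharp relaxation of the generalized Langevin equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Langevin equation describes a particle in a viscoelastic medium, where friction acts through a memory kernel $K$ and is balanced by a correlated thermal noise. For completely monotone kernels and Lipschitz confining forces, we prove that the law of the particle converges to the Gibbs measure from every initial point, with or without inertia. For the Caputo kernel this answers a question of Li, Liu and Lu. For multi-well potentials of quadratic growth and kernels with power-law tails, we also identify the leading correction. The density relative to the Gibbs measure is
$$1+K(t)\,(x_0-\bar x)\cdot(x-\bar x)+o(K(t)),$$
where $x_0$ is the initial position and $\bar x$ the equilibrium mean. Following Milišić's delayed minimizing movements, we treat the memory as an energy of elastic linkages attached to past positions. Short-lived linkages provide dissipation, while long-lived ones retain the initial position and produce the tail.

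## 1. Introduction

Tracers in viscoelastic fluids and internal coordinates of proteins keep a long memory of their past [5, 10]. They are commonly described by the generalized Langevin equation (GLE). Its friction is a convolution with a slowly decaying kernel, and its noise is tied to this kernel by the fluctuation–dissipation relation [11]. That relation is meant to drive the particle to the Gibbs measure. We prove that it does, and we determine how fast.

When the kernel is a finite sum of exponentials, the GLE is a finite-dimensional diffusion and converges exponentially fast [17]. Return to equilibrium, without a rate, is known for a class of Hamiltonian heat baths [9]. For power-law kernels with inertia, an invariant measure was constructed in [4] and shown to be unique when the kernel is integrable. Uniqueness was extended to a class of non-integrable kernels in [8].

Without inertia and with the Caputo kernel, Li, Liu and Lu [14] proved algebraic convergence to the Gibbs measure for a linear force, and left the nonlinear case open. Uniqueness of the limiting measure for strongly convex potentials was obtained in [13], and the question was studied numerically in [3]. To our knowledge, convergence to the Gibbs measure has remained open for this equation when the potential is not convex. For power-law kernels, the exact order of convergence was known only for linear forces.

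Our starting point comes from the modelling of cell adhesion. Milišić [16] replaces the finite difference of a minimizing movement by the energy of elastic linkages attached to past positions. The rupture of linkages dissipates this energy, the estimates do not depend on the discretization of the memory, and short-lived linkages act as ordinary friction. Related deterministic schemes for Caputo derivatives appear in [13, 15]. We use the delayed energy as the Hamiltonian of a Gibbs measure, and we let linkages of all lifetimes coexist.

Precisely, we consider in $\mathbb R^d$, at unit temperature,
$$m\ddot X_t+\gamma\dot X_t+\int_0^tK(t-s)\dot X_s\,ds=-\nabla U(X_t)+\dot B_t,\qquad K(t)=\int_{(0,\infty)}e^{-\lambda t}\,\nu(d\lambda).\tag{1.1}$$
The noise $\dot B$ is centred and Gaussian, with covariance $(2\gamma\delta(t-s)+K(|t-s|))\,\mathrm{Id}$. If the particle rests at $x_0$ for negative times, the memory term equals
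$$\int (X_t-Y_\lambda(t))\,\nu(d\lambda),\qquad Y_\lambda(t)=\int_0^\infty\lambda e^{-\lambda a}X_{t-a}\,da .$$
This is the force exerted by linkages of off-rate $\lambda$ and stiffness $\nu(d\lambda)$, anchored at the mean past positions $Y_\lambda$. The linkages that survive from time $0$ to time $t$ have total stiffness $K(t)$.

Write $q=(x,v)$ if $m>0$ and $q=x$ if $m=0$. Let $\mu_t$ be the law at time $t$ of the solution started from $q_0$. Let $\pi\propto e^{-U(x)-m|v|^2/2}$ be the Gibbs measure. We prove the following.

* If $\nabla U$ is Lipschitz and $e^{-U}$ is integrable, then $\mu_t\to\pi$ in total variation for every $q_0$ (Theorem 5.1). No decay rate is required of $K$.
* If, moreover, $U$ is a bounded perturbation of a uniformly convex function and $K(t)\le CK(2t)$ for $t\ge1$, then, with $\bar x=\int x\,d\pi$,
$$\Big\|\frac{d\mu_t}{d\pi}-1-K(t)\,(x_0-\bar x)\cdot(x-\bar x)\Big\|_{L^2(\pi)}=o(K(t))\tag{1.2}$$
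(Theorem 5.8). This covers every tail $K(t)\sim ct^{-\alpha}$ with $\alpha>0$.

Forces of superlinear growth, which are allowed in [4, 8], are not covered here.

Embedding the GLE in a Markov process is classical [4, 5, 12, 17], but the spectral gap closes as modes are added. We replace it by two estimates that are uniform in the number of modes. The first bounds the dissipation. It comes from a Harnack inequality, proved with Wang's theorem [20] and with the coupling method of [1, 7]. The second bounds the information that the long-lived anchors can carry. It uses a covariance identity familiar from the two-scale method [6], and it is the main new step.

Section 2 gives the hypotheses. In Section 3 we discretize the off-rates and prove the uniform estimates. Section 4 removes the discretization at fixed time. Section 5 treats large times.

## 2. Notations and hypotheses

After a change of time unit, $m\in\{0,1\}$. When $m=0$, all terms involving $v$ are omitted. We set $\|\mu\|_{TV}=\sup_{|f|\le1}|\mu(f)|$.

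**Assumptions 2.1.** One has $\gamma\ge0$, $\nu\neq0$ and $\int\nu(d\lambda)/(1+\lambda)<\infty$. If $m=0$, then $\gamma>0$ or $\nu$ has infinite mass.

Thus $K$ is completely monotone, locally integrable, and vanishes at infinity. The stiffness of the linkages with off-rate below $s$ satisfies
$$\kappa(s):=\nu((0,s))\le e\,K(1/s)\longrightarrow0\qquad(s\to0).\tag{2.1}$$

**Assumptions 2.2.** The potential $U$ is $C^2$, the operator norm of $\nabla^2U$ is at most $\Lambda$, and $e^{-U}$ is integrable.

These hypotheses hold throughout. The next ones are used only from Section 5.2 on.

**Assumptions 2.3.**

(i) $U=U_0+U_1$, where $U_0$ is uniformly convex and $U_1$ is bounded.

(ii) $K(t)\le C_KK(2t)$ for $t\ge1$.

We now give the meaning of (1.1). If $m=1$, it reads
$$X_t=x_0+\int_0^tV_s\,ds,\qquad V_t=v_0+B_t-\int_0^t\big[\gamma V_s+K(t-s)(X_s-x_0)+\nabla U(X_s)\big]ds.\tag{2.2}$$
Here $B_0=0$, and the components of $B$ are independent centred Gaussian processes with stationary increments and variance $2\gamma t+2\int_0^t\!\int_0^sK(r)\,dr\,ds$.

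If $m=0$, define $g$ through its Laplace transform
$$\hat g(p)=\frac1{p\,(\gamma+\hat K(p))}.$$
The denominator is an unbounded complete Bernstein function. Its reciprocal is therefore a Stieltjes function vanishing at infinity [19, Chapter 7], so $g$ is completely monotone and locally integrable. The equation reads
$$X_t=x_0+\xi_t-\int_0^tg(t-s)\nabla U(X_s)\,ds.\tag{2.3}$$
Here $\xi_0=0$, and the components of $\xi$ are independent centred Gaussian processes with stationary increments and variance $2\int_0^tg$ (see Appendix A). For $\gamma=0$ and $K(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$, one has $g(t)=t^{\alpha-1}/\Gamma(\alpha)$. Then $\xi$ is a fractional Brownian motion of index $\alpha/2$, and (2.3) is the equation of [14].

With $Q=(X,V)$ or $Q=X$, both equations take the form
$$Q_t=\Xi_t+\int_0^tk(t-s)\,b(Q_s)\,ds,\qquad b(q)=(q,\nabla U(x)),\tag{2.4}$$
where $k$ is a locally integrable matrix kernel and $\Xi$ is Gaussian and continuous in mean square. Given $T$, choose $\vartheta$ such that
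$$\operatorname{Lip}(b)\int_0^Te^{-\vartheta t}|k(t)|\,dt\le\tfrac12.\tag{2.5}$$
The right-hand side of (2.4) is then a contraction for the norm $\sup_{t\le T}e^{-\vartheta t}(\mathbb E|Q_t|^2)^{1/2}$. Hence there is a unique solution that is continuous in mean square.

Constants $c,C$ may depend on the data in (1.1) and on $q_0$. They never depend on the discretization index $n$, which is always taken large.

## 3. Delayed energy and a priori estimates: the discrete scheme

### 3.1 Definition of the scheme

Restrict $\nu$ to $(0,n]$ and round each $\lambda$ up to a multiple of $2^{-n}$. This gives a finite sum $\nu_n=\sum_ic_i\delta_{\lambda_i}$ with $c_i>0$. The associated functions $K_n$ and $\kappa_n$ satisfy
$$K_n\le K,\qquad\kappa_n\le\kappa,\qquad\sum_i\frac{c_i}{1+\lambda_i}\le C.\tag{3.1}$$
Moreover, $K_n\to K$ pointwise and in $L^1_{\rm loc}$, and $\hat K_n\to\hat K$ pointwise.

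Set $\gamma_n=\gamma+1/n$. Let $U_n$ be the convolution of $U$ with an even mollifier supported in the ball of radius $1/n$. Then $U_n-U$ and $\nabla U_n-\nabla U$ tend to zero uniformly. The hypotheses on $U$ hold for $U_n$ with uniform constants, and the Gibbs measures satisfy $d\pi_n/d\pi\to1$ uniformly. In estimates on the scheme, we omit the index $n$ on $U$, $\gamma$, $\pi$ and $Q$.

A state is $w=(q,(y_i)_i)$, where $y_i\in\mathbb R^d$ is the $i$-th anchor. Its delayed energy is
$$\mathcal E(w)=U(x)+\frac m2|v|^2+\frac12\sum_ic_i|x-y_i|^2 .$$
With independent Brownian motions $\beta_0$ and $\beta_i$, the scheme is the diffusion $W=(Q,(Y_i)_i)$ given by
$$\begin{cases}m\,dV+\gamma\,dX=-\nabla_x\mathcal E(W)\,dt+\sqrt{2\gamma}\,d\beta_0,\\[2pt] dY_i=-\lambda_i(Y_i-X)\,dt+\sqrt{2\lambda_i/c_i}\,d\beta_i,\end{cases}\tag{3.2}$$
together with $dX=V\,dt$ if $m=1$. The elongations are $z_i=\sqrt{c_i}\,(y_i-x)$. We start from $Q_0=q_0$, with independent standard Gaussian elongations that are independent of the Brownian motions.

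Put $\partial_i=c_i^{-1/2}\nabla_{y_i}$. The generator is
$$L=L_0+\sum_i\lambda_i(\partial_i\cdot\partial_i-z_i\cdot\partial_i),$$
where $L_0$ is the Langevin generator for $\mathcal E$ with frozen anchors. The probability measure $\Pi\propto e^{-\mathcal E}$ is invariant. In the variables $(q,z)$, it is the product of $\pi$ and a standard Gaussian measure.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Pi)$, and $P_t$ for the semigroup. If $S$ denotes the reflection $v\mapsto-v$, integration by parts gives
$$P_t^*=SP_tS,\qquad\frac d{dt}\|P_tF\|^2\le-2\sum_i\lambda_i\|\partial_iP_tF\|^2.\tag{3.3}$$
The drift has bounded derivatives of all positive orders, so $P_t$ preserves $C_b^\infty$. We compute in this class and extend the resulting inequalities by density.

For $s\ge0$, set
$$D_s=\nabla_x+\sum_{\lambda_i\ge s}\sqrt{c_i}\,\partial_i .$$
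This derivative moves $x$ while fixing the anchors with $\lambda_i<s$ and the elongations with $\lambda_i\ge s$.

Fix $R\ge2$ with $\nu((1/R,R/2))>0$, and define the dissipation
$$\mathcal D(F)=\|D_RF\|^2+\|\nabla_vF\|^2+\sum_i\lambda_i\|\partial_iF\|^2 .$$
Since $D_s=D_R+\sum_{s\le\lambda_i<R}\sqrt{c_i}\,\partial_i$, the Cauchy–Schwarz inequality yields
$$\|D_sF\|^2\le\frac Cs\,\mathcal D(F),\qquad0<s\le1.\tag{3.4}$$

### 3.2 Uniform regularization and dissipation

The energy inequality (3.3) controls only the last term of $\mathcal D$. The next result supplies the other two.

For $e=(e_x,e_v)$, let $\sigma_e$ be the translation that adds $e$ to $q$, fixes $y_i$ for $\lambda_i<R$, and fixes $z_i$ for $\lambda_i\ge R$.

**Proposition 3.1.** *For $p>1$ and bounded measurable $F$,*
$$|P_1F(\sigma_ew)|^p\le \exp(C_p|e|^2)\,P_1|F|^p(w).$$

*Proof.* **The case $m=0$.** In the variables $\sqrt\gamma\,x$ and $\sqrt{c_i/\lambda_i}\,y_i$, the generator is $\Delta-\nabla\mathcal E\cdot\nabla$. For $M>0$ and any direction $(h,(h_i)_i)$, minimizing over the $h_i$ gives
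$$\nabla^2U\,h\cdot h+\sum_ic_i|h-h_i|^2+M\Big(\gamma|h|^2+\sum_i\frac{c_i}{\lambda_i}|h_i|^2\Big)\ge\big(M\gamma+M\hat K_n(M)-\Lambda\big)|h|^2 .$$
By Assumptions 2.1, some $M$ independent of $n$ makes the right-hand side nonnegative. So $\nabla^2\mathcal E\ge-M$ in the new variables.

Under this bound, Wang's Harnack inequality ([20]; [2, Section 5.6]) states that
$$|P_1F(w')|^p\le P_1|F|^p(w)\,\exp\frac{pM\operatorname{dist}(w,w')^2}{2(p-1)(1-e^{-2M})},$$
where the distance is Euclidean in the new variables. By (3.1),
$$\operatorname{dist}(w,\sigma_ew)^2=\Big(\gamma+\sum_{\lambda_i\ge R}\frac{c_i}{\lambda_i}\Big)|e|^2\le C|e|^2,$$
and the claim follows.

**The case $m=1$.** Let $c_*=\sum_{1/R\le\lambda_i<R}c_i$, which is bounded below uniformly in $n$. Let $W$ start from $w$. We build $W'$, starting from $\sigma_ew$, by setting $X'=X+h$, $V'=V+\dot h$ and $Y_i'=Y_i+\delta_i$, where
$$\delta_i=\begin{cases}0,&\lambda_i<1/R,\\ r/c_*,&1/R\le\lambda_i<R,\\ h,&\lambda_i\ge R.\end{cases}$$
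The initial values are $h(0)=e_x$, $\dot h(0)=e_v$ and $r(0)=0$.

The first equation of (3.2) holds for $W'$ provided that
$$\ddot h=r-\gamma\dot h-\Theta h,\qquad\Theta=\kappa_n(R)\,\mathrm{Id}+\int_0^1\nabla^2U(X+uh)\,du .$$
The matrix $\Theta$ is uniformly bounded. The anchor equations hold with $d\beta_i$ replaced by $d\beta_i+u_i\,dt$, where
$$u_i=\sqrt{\frac{c_i}{2\lambda_i}}\,\big(\dot\delta_i+\lambda_i(\delta_i-h)\big).$$
By (3.1),
$$\sum_i|u_i|^2\le C\big(|h|^2+|\dot h|^2+|r|^2+|\dot r|^2\big).\tag{3.5}$$

It remains to choose $r$. Put $\theta=1-t$ and $\zeta=(h/\theta^2,\dot h/\theta,r)$, and impose the feedback
$$\theta\dot r=-60\zeta_1-36\zeta_2-9\zeta_3 .$$
This defines adapted processes $h$ and $r$ on $[0,1)$. In the time $\tau=-\log\theta$,
$$\frac{d\zeta}{d\tau}=\begin{pmatrix}2&1&0\\0&1&1\\-60&-36&-9\end{pmatrix}\zeta-\begin{pmatrix}0\\ \gamma\theta\zeta_2+\theta^2\Theta\zeta_1\\0\end{pmatrix}.$$
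The constant matrix has eigenvalues $-1,-2,-3$, and the last term is bounded by $Ce^{-\tau}|\zeta|$. Gronwall's lemma gives $|\zeta|\le C\theta|e|$. Hence $W_1'=W_1$, and the right-hand side of (3.5) is at most $C|e|^2$.

Girsanov's theorem now gives $P_1F(\sigma_ew)=\mathbb E[Z\,F(W_1)]$, with a density $Z$ satisfying $\mathbb EZ^{p/(p-1)}\le\exp(C_p|e|^2)$. Hölder's inequality concludes the proof. ∎

**Proposition 3.2.** *For $T\ge0$,*
$$\int_{T+1}^\infty\mathcal D(P_tF)\,dt\le C\|P_TF\|^2 .$$

*Proof.* Apply Proposition 3.1 with $p=2$ to the function $1+\varepsilon F$ and the vector $\varepsilon e$. The terms of order $\varepsilon^2$ give
$$2e\cdot(D_R,\nabla_v)P_1F\le P_1F^2-(P_1F)^2+C|e|^2 .$$
Optimizing in $e$ and integrating against $\Pi$, we get
$$\|D_RP_1F\|^2+\|\nabla_vP_1F\|^2\le C\big(\|F\|^2-\|P_1F\|^2\big).$$
Replace $F$ by $P_tF$ and integrate over $t\ge T$. The right-hand side telescopes and is at most $C\|P_TF\|^2$. The last term of $\mathcal D$ is controlled by (3.3). ∎

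**Proposition 3.3.** *The law of $W_1$ has a density $G$ with respect to $\Pi$, and $\|G\|\le C$.*

*Proof.* We use the variables $(q,z)$, and write $\mathbb E_z$ for the standard Gaussian expectation in $z$. For $|e|\le1$ we have $(q_0,z)=\sigma_e(q_0-e,z^e)$, where $z_i^e=z_i+\sqrt{c_i}\,e_x$ if $\lambda_i<R$ and $z_i^e=z_i$ otherwise.

This shift has squared length at most $\kappa(R)$. The law of $z^e$ therefore has a density that is bounded in $L^4$ of the Gaussian measure. By Proposition 3.1 and Hölder's inequality,
$$|\mathbb EF(W_1)|^{3/2}\le C\,\mathbb E_zP_1|F|^{3/2}(q_0-e,z^e)\le C\big(\mathbb E_zP_1F^2(q_0-e,z)\big)^{3/4}.$$
Raise this to the power $4/3$ and integrate over $|e|\le1$. The density of $\pi$ is bounded below on the unit ball around $q_0$, and $\Pi$ is invariant. Hence $|\mathbb EF(W_1)|^2\le C\|F\|^2$. ∎

## 4. Convergence when $t$ is fixed and $n$ goes to infinity

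**Proposition 4.1.** *Let $Q^n$ be given by (3.2). For every $t$, $Q_t^n$ converges in law to the solution $Q_t$ of (1.1). Moreover,*
$$\mathbb E\exp\Big(c\int_0^1|X_t^n|^2dt\Big)\le C.\tag{4.1}$$

*Proof.* Solving the anchor equations gives
$$\sqrt{c_i}\,(Y_i-X^n)(t)=O_i(t)-\sqrt{c_i}\int_0^te^{-\lambda_i(t-s)}\,dX_s^n .$$
The $O_i$ are independent stationary Ornstein–Uhlenbeck processes with covariance $e^{-\lambda_i|t-s|}\,\mathrm{Id}$. Thus $Q^n$ solves (1.1) with the data $(\gamma_n,K_n,U_n)$ and the noise
$$dB^n=\sqrt{2\gamma_n}\,d\beta_0+\sum_i\sqrt{c_i}\,O_i\,dt .$$
It therefore satisfies (2.4) with data $(\Xi^n,k_n,b_n)$. For $m=0$ this uses Appendix A.

We claim that $k_n\to k$ in $L^1_{\rm loc}$. For $m=1$ this follows from the convergence of $K_n$. For $m=0$, the convergence $\hat g_n\to\hat g$ implies $\int_0^tg_n\to\int_0^tg$ for every $t$. These primitives are concave, so $g_n\to g$ almost everywhere. Scheffé's lemma then gives convergence in $L^1_{\rm loc}$.

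In both cases, $b_n-b\to0$ uniformly and the Lipschitz constants of $b_n$ are bounded. The means and covariances of $\Xi^n$ converge locally uniformly to those of $\Xi$. In particular, (2.5) holds with a common $\vartheta$.

Replace $\Xi^n$ by its piecewise constant interpolation on a grid of $[0,T]$. By the contraction estimate, the resulting error on $Q_t^n$ tends to zero in mean square with the mesh, uniformly in $n$. The same holds for $\Xi$ and $Q_t$.

For a fixed grid, the solution at time $t$ is a continuous function of finitely many values of the input. These functions converge locally uniformly as $n\to\infty$, again by contraction. Since the finite-dimensional laws of $\Xi^n$ converge, $Q_t^n\to Q_t$ in law.

Finally, (2.5) and Young's convolution inequality give, pathwise,
$$\|Q^n\|_{L^2(0,1)}\le C\big(1+\|\Xi^n\|_{L^2(0,1)}\big).$$
The $\Xi^n$ are Gaussian vectors of $L^2(0,1)$ with bounded second moments. Their squared norms thus have a uniformly bounded exponential moment, which proves (4.1). ∎

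## 5. Convergence when $t$ goes to infinity

### 5.1 Return to the Gibbs measure

**Theorem 5.1.** *Under Assumptions 2.1 and 2.2, $\|\mu_t-\pi\|_{TV}\to0$ for every initial point $q_0$.*

*Proof.* We first work with the scheme. Let $f=f(q)$ belong to $C_b^\infty$, with $|f|\le1$ and $\pi(f)=0$, and set $F_t=P_tf$. Write $\mathsf E_q$ for the conditional expectation given $q$ under $\Pi$.

Gaussian integration by parts gives, for $0<s\le1$,
$$\nabla_x\mathsf E_qF=\mathsf E_qD_0F=\mathsf E_qD_sF+\mathsf E_q\Big[F\sum_{\lambda_i<s}\sqrt{c_i}\,z_i\Big].$$
By (3.4), it follows that
$$\|\nabla_q\mathsf E_qF\|^2\le C\big(s^{-1}\mathcal D(F)+\kappa(s)\|F\|^2\big).\tag{5.1}$$

Given $\varepsilon>0$, Poincaré's inequality on a ball of sufficiently large $\pi$-measure gives
$$\|\phi\|^2\le C_\varepsilon\|\nabla_q\phi\|^2+\varepsilon\qquad\text{if }\phi=\phi(q),\ |\phi|\le1,\ \pi(\phi)=0.\tag{5.2}$$
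This is a weak Poincaré inequality in the sense of [18].

Let $F_t^{\rm odd}$ be the odd part of $F_t$ in $v$. By (3.3) and the Gaussian Poincaré inequality in $v$,
$$\|F_t\|^2=\langle SF_t,F_t\rangle+2\|F_t^{\rm odd}\|^2\le\langle Sf,F_{2t}\rangle+2\mathcal D(F_t)\le\|\mathsf E_qF_{2t}\|+2\mathcal D(F_t).$$
For $T\ge1$, Proposition 3.2 provides $t\in[T,2T]$ with $\mathcal D(F_t)+\mathcal D(F_{2t})\le C/T$. The norm $\|F_t\|$ is nonincreasing, so (5.1) and (5.2) give
$$\|F_{2T}\|^2\le\frac CT+\Big(\varepsilon+CC_\varepsilon\Big(\frac1{sT}+\kappa(s)\Big)\Big)^{1/2}.$$
Choose $\varepsilon$ small, then $s$ small, then $T$ large. This shows that $\|F_t\|\to0$, uniformly in $n$ and $f$.

By Proposition 3.3,
$$|\mathbb Ef(Q_{t+1}^n)|=|\langle G,F_t\rangle|\le C\|F_t\|.$$
Hence the law of $Q_t^n$ tends to $\pi_n$ in total variation, uniformly in $n$. Proposition 4.1 transfers this bound to $\mu_t$ and $\pi$. ∎

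By dominated convergence, the theorem also holds for any random initial point that is independent of the noise.

### 5.2 Short-lived and long-lived linkages

We now add Assumptions 2.3. In the scheme, we translate the origin so that $\int x\,d\pi=0$. These translations are bounded in $n$, and $\int e^{c|x|^2}d\pi\le C$.

For $0<s\le1$, call the $i$-th linkage *long-lived* if $\lambda_i<s$, and *short-lived* otherwise. For the long-lived linkages, set
$$\eta_i=\sqrt{c_i}\,y_i,\qquad H_s(t)=\sum_{\lambda_i<s}e^{-\lambda_it}\sqrt{c_i}\,\eta_i,\qquad H_s=H_s(0).$$
Since $\eta_i=z_i+\sqrt{c_i}\,x$, we have $\|H_s\|^2\le C\kappa(s)$.

Let $\mathsf E_s$ be the conditional expectation given $\eta=(\eta_i)_{\lambda_i<s}$. Conditionally on $\eta$, the position, the velocity and the short-lived elongations are independent. The latter two are standard Gaussian, and $x$ has density proportional to
$$e^{-U(x)}\ell_x,\qquad\ell_x=\exp\big(x\cdot H_s-\tfrac12\kappa_n(s)|x|^2\big).\tag{5.3}$$
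This is a bounded perturbation of a uniformly log-concave density. The Bakry–Émery and Holley–Stroock criteria [2] give it a Poincaré constant that depends only on the convexity constant of $U_0$ and on $\sup|U_1|$. In particular, the conditional covariance of $x$ is bounded.

**Lemma 5.2.** *For $0<s\le1$, $T\ge0$ and $F\in L^2(\Pi)$,*
$$\int_{T+1}^\infty\|(1-\mathsf E_s)P_tF\|^2dt\le\frac Cs\|P_TF\|^2 .$$

*Proof.* The Poincaré inequality for the conditional product measure, together with (3.4), gives
$$\|(1-\mathsf E_s)F\|^2\le C\|D_sF\|^2+\|\nabla_vF\|^2+\sum_{\lambda_i\ge s}\|\partial_iF\|^2\le\frac Cs\,\mathcal D(F).$$
Apply Proposition 3.2. ∎

The next estimate is the central one. The long-lived anchors learn about the particle at a rate of order $s\kappa(s)$ at most.

**Lemma 5.3.** *For $0<s\le1$ and $F\in L^2(\Pi)$,*
$$\|\mathsf E_sP_tF\|^2\le\|\mathsf E_sF\|^2+Cs\kappa(s)\int_0^t\|(1-\mathsf E_s)P_\tau F\|^2d\tau .$$

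*Proof.* Write $F_t=P_tF$ and $\phi=\mathsf E_sF_t$. The operator $L_0$ preserves the conditional law of $q$ given all the anchors. Since $\phi$ depends only on the anchors, $\langle L_0F_t,\phi\rangle=0$. Transposing the remaining part of $L$ gives
$$\frac d{dt}\|\phi\|^2=2\langle LF_t,\phi\rangle=-2\sum_{\lambda_i<s}\lambda_i\langle\mathsf E_s\partial_iF_t,\partial_i\phi\rangle .$$
Differentiating the conditional density (5.3) with respect to $\eta_i$, we find
$$\partial_i\phi=\mathsf E_s\partial_iF_t+\sqrt{c_i}\,\Gamma,\qquad\Gamma=\mathsf E_s\big[(F_t-\phi)(x-\mathsf E_sx)\big].$$
The conditional covariance of $x$ is bounded, so $\|\Gamma\|\le C\|F_t-\phi\|$. Therefore
$$\frac d{dt}\|\phi\|^2=\sum_{\lambda_i<s}\lambda_i\big(2\sqrt{c_i}\,\langle\Gamma,\partial_i\phi\rangle-2\|\partial_i\phi\|^2\big)\le\frac12\sum_{\lambda_i<s}\lambda_ic_i\|\Gamma\|^2\le Cs\kappa(s)\|F_t-\phi\|^2 .$$
Integrate in time. ∎

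### 5.3 Study of the initial layer

We need to know what the long-lived anchors carry initially. Call a pair $(F,a)\in L^2(\Pi)\times\mathbb R^d$ *well prepared* if
$$\|F\|+|a|\le C_0,\qquad\|\mathsf E_sF-a\cdot H_s\|^2\le C_0\,\kappa(s)\big(\kappa(s)+s\big)\quad\text{for }0<s\le s_0 .\tag{5.4}$$
The constants $C_0$ and $s_0\le1$ are fixed by the next proposition. If $(F,a)$ is well prepared, so is $(SF,a)$.

**Proposition 5.4.** *There are $C_0$ and $s_0$, independent of $n$, for which the following pairs are well prepared:*

*(i) $(f,\int fx\,d\pi)$, for every $f=f(q)$ with $\pi(f)=0$ and $\|f\|\le1$;*

*(ii) $(G-1,x_0)$, with $G$ as in Proposition 3.3.*

*Proof.* Write $\kappa=\kappa(s)$, and let $\mathcal G$ be the standard Gaussian measure in the variable $\eta$. Given $q$, the vector $\eta$ has density $\ell_x$ with respect to $\mathcal G$. Under $\Pi$, it therefore has density $\varrho=\int\ell_x\,d\pi$. Since $\pi$ is centred, Jensen's inequality gives $\varrho\ge e^{-C\kappa}\ge c$.

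Under $\mathcal G$, the variable $x\cdot H_s$ is centred Gaussian with variance $\kappa_n(s)|x|^2$. Taylor's formula gives
$$\|\ell_x-1-x\cdot H_s\|_{L^4(\mathcal G)}\le C\kappa|x|^2e^{C\kappa|x|^2}.\tag{5.5}$$
For $s_0$ small, the right-hand side has norm at most $C\kappa$ in $L^2(\pi)$. In particular, $\|\varrho-1\|_{L^4(\mathcal G)}\le C\kappa$.

If $\mathsf E_sF=\psi/\varrho$ and $|a|\le C$, it follows that
$$\|\mathsf E_sF-a\cdot H_s\|\le C\|\psi-\varrho\,a\cdot H_s\|_{L^2(\mathcal G)}\le C\|\psi-a\cdot H_s\|_{L^2(\mathcal G)}+C\kappa.\tag{5.6}$$

In case (i), Bayes' formula gives $\psi=\int f\ell_x\,d\pi$. Thus
$$\psi-a\cdot H_s=\int f\,(\ell_x-1-x\cdot H_s)\,d\pi,$$
and (5.5) and (5.6) prove the claim.

In case (ii), $\psi=\varrho_1-\varrho$, where $\varrho_1$ is the density of $\eta(1)$ with respect to $\mathcal G$. The long-lived anchors solve
$$d\eta_i=-\lambda_i\eta_i\,dt+\lambda_i\sqrt{c_i}\,X\,dt+\sqrt{2\lambda_i}\,d\beta_i .$$
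We remove the middle term by a change of measure. Set
$$I=\sum_{\lambda_i<s}\sqrt{\frac{\lambda_ic_i}2}\int_0^1X\cdot d\beta_i,\qquad J=\frac12\sum_{\lambda_i<s}\lambda_ic_i\int_0^1|X|^2dt,\qquad M=e^{I+J/2}.$$
Since $J\le s\kappa\int_0^1|X|^2dt$, the bound (4.1) gives Novikov's condition for $s_0$ small. Hence $\mathbb Q=M^{-1}\mathbb P$ is a probability measure.

Under $\mathbb Q$, the $\eta_i$ are independent Ornstein–Uhlenbeck processes. At time $1$ they have means $e^{-\lambda_i}\sqrt{c_i}\,x_0$ and identity covariance. Let $\varrho_0$ be the density of this law with respect to $\mathcal G$. Then (5.5) applies to $\varrho_0$ with $H_s(1)$ in place of $H_s$. Also $\|H_s(1)-H_s\|_{L^2(\mathcal G)}\le Cs\sqrt\kappa$. Therefore
$$\|\varrho_0-1-x_0\cdot H_s\|_{L^2(\mathcal G)}\le C(\kappa+s\sqrt\kappa),\qquad\int\varrho_0^3\,d\mathcal G\le C.\tag{5.7}$$

By (4.1) and the Burkholder–Davis–Gundy inequality, $\mathbb E|\log M|^8\le C(s\kappa)^4$. The exponential supermartingale inequality and Cauchy–Schwarz give
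$$\mathbb E(M^6+M^{-2})\le2\big(\mathbb Ee^{CJ}\big)^{1/2}\le C$$
for $s_0$ small. Using $|M-1|\le|\log M|\max(1,M)$, we obtain
$$\mathbb E_{\mathbb Q}|M-1|^4\le\mathbb E\big[|\log M|^4(M^3+M^{-1})\big]\le C(s\kappa)^2 .$$
Finally, $\varrho_1=\varrho_0\,\mathbb E_{\mathbb Q}[M\mid\eta(1)]$. By Cauchy–Schwarz and Jensen,
$$\|\varrho_1-\varrho_0\|_{L^2(\mathcal G)}^2\le\Big(\int\varrho_0^3\,d\mathcal G\Big)^{1/2}\big(\mathbb E_{\mathbb Q}|M-1|^4\big)^{1/2}\le Cs\kappa .$$
Together with (5.6), (5.7) and the bound on $\varrho-1$, this proves (ii). ∎

### 5.4 Identification of the tail

Below, $A\ge1$ is a parameter. Constants denoted by $C$ do not depend on $A$. By (2.1) and Assumptions 2.3(ii),
$$\kappa(A/t)\le C_AK(t)\qquad\text{for }t\ge A.\tag{5.8}$$

**Proposition 5.5.** *If $(F,a)$ is well prepared, then $\|P_tF\|^2\le CK(t)$ for $t\ge1$.*

*Proof.* Put $N(t)=\|P_tF\|^2$, which is nonincreasing. For $s\le s_0$, (5.4) gives $\|\mathsf E_sF\|^2\le C\kappa(s)$. Lemmas 5.2 and 5.3 then yield, for all $t\ge0$,
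$$\|\mathsf E_sP_tF\|^2\le C\kappa(s)+Cs\kappa(s)\Big(1+\frac1s\Big)\le C\kappa(s).$$
For $T\ge2$, average $N$ over $[T+1,2T]$ and use Lemma 5.2 once more:
$$N(2T)\le\frac{C_1}{sT}\,N(T)+C\kappa(s).$$
Take $s=A/T$, with the fixed value $A=\max(1,2C_1C_K)$. For $T$ large, (5.8) gives
$$\frac{N(2T)}{K(2T)}\le\frac12\,\frac{N(T)}{K(T)}+C .$$
The ratio $N/K$ is bounded on compact subintervals of $[1,\infty)$, so iteration proves the claim. ∎

**Proposition 5.6.** *For each $A\ge1$ there is $t_A$, independent of $n$, such that every well prepared pair satisfies*
$$\|P_tF-a\cdot H_{A/t}(t)\|^2\le\frac CA\,K(t)\qquad\text{for }t\ge t_A .$$

*Proof.* Fix $t$ large, and set $s=A/t$ and $\kappa=\kappa(s)$. Taking expectations in the anchor equations gives
$$P_\tau H_s=H_s(\tau)+\int_0^\tau\sum_{\lambda_i<s}c_i\lambda_ie^{-\lambda_iu}\,P_{\tau-u}x\,du .$$
The delay term has norm at most $\kappa\|x\|$. Hence $\mathcal R_\tau=P_\tau(F-a\cdot H_s)$ satisfies
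$$\|P_\tau F-a\cdot H_s(\tau)-\mathcal R_\tau\|\le C\kappa\qquad\text{for all }\tau\ge0.\tag{5.9}$$

We first bound the long-lived part of $\mathcal R_\tau$. We have $\|\mathcal R_\tau\|^2\le2\|P_\tau F\|^2+C\kappa$. By Lemma 5.3, (5.4), (5.8) and Proposition 5.5,
$$\sup_{\tau\le t}\|\mathsf E_s\mathcal R_\tau\|^2\le C\kappa(\kappa+s)+Cs\kappa\int_0^t\big(\|P_\tau F\|^2+\kappa\big)d\tau\le C_AK(t)\Big[K(t)+\frac1t+\frac1t\int_1^tK\Big].$$
The bracket tends to zero as $t\to\infty$.

For the short-lived part, Lemma 5.2 provides $\tau\in[t/2+1,t]$ such that
$$\|(1-\mathsf E_s)P_\tau F\|^2\le\frac C{st}\|P_{t/2}F\|^2\le\frac CA\,K(t).$$
Since $H_s(\tau)$ is a function of $\eta$, (5.9) implies
$$\|(1-\mathsf E_s)\mathcal R_\tau\|^2\le\frac CA\,K(t)+C_AK(t)^2 .$$
Adding the two parts gives $\|\mathcal R_t\|^2\le\|\mathcal R_\tau\|^2\le CK(t)/A$ for $t$ large. Conclude with (5.9) at time $t$. ∎

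**Corollary 5.7.** *There is a function $\omega(t)\to0$, independent of $n$, such that any two well prepared pairs satisfy*
$$|\langle F',P_tF\rangle-K_n(t)\,a\cdot a'|\le\omega(t)K(t)\qquad\text{for }t\ge1 .$$

*Proof.* Let $t\ge t_A$ and $s=A/t$. By (3.3),
$$\langle F',P_{2t}F\rangle=\langle SP_tSF',P_tF\rangle .$$
The function $H_s(t)$ is invariant under $S$. Propositions 5.5 and 5.6 show that this scalar product differs from $\langle a'\cdot H_s(t),a\cdot H_s(t)\rangle$ by at most $CA^{-1/2}K(t)$.

Using $\eta_i=z_i+\sqrt{c_i}\,x$ and the independence of the $z_i$ and $x$, we compute
$$\langle a'\cdot H_s(t),a\cdot H_s(t)\rangle=a\cdot a'\sum_{\lambda_i<s}c_ie^{-2\lambda_it}+O(\kappa(s)^2).$$
The sum differs from $K_n(2t)$ by at most $e^{-A}K(t)$, and $\kappa(s)^2\le C_AK(t)^2$. Since $K(t)\le C_KK(2t)$, the total error is at most $CA^{-1/2}K(2t)$ for $t$ large. As $A$ is arbitrary, the claim follows. ∎

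**Theorem 5.8.** *Under Assumptions 2.1, 2.2 and 2.3, for every $q_0$ and $t\ge1$ the law $\mu_t$ has a density in $L^2(\pi)$, and (1.2) holds. In particular,*
$$\lim_{t\to\infty}\frac{\|\mu_t-\pi\|_{TV}}{K(t)}=\int|(x_0-\bar x)\cdot(x-\bar x)|\,d\pi .$$
*If instead $Q_0$ has law $\pi$ and is independent of the noise, then for $f,h\in L^2(\pi)$,*
$$\operatorname{Cov}\big(h(Q_0),f(Q_t)\big)=K(t)\operatorname{Cov}_\pi(h,x)\cdot\operatorname{Cov}_\pi(f,x)+o(K(t)).\tag{5.10}$$

*Proof.* Let $f$ be bounded and continuous. In the scheme,
$$\mathbb Ef(Q_t^n)-\pi_n(f)=\big\langle G-1,\,P_{t-1}(f-\pi_n(f))\big\rangle .$$
Apply Proposition 5.4 and Corollary 5.7, and undo the translation of the origin. Letting $n\to\infty$ with Proposition 4.1, we obtain, for $t\ge2$,
$$\big|\mu_t(f)-\pi(f)-K(t-1)\,(x_0-\bar x)\cdot\operatorname{Cov}_\pi(f,x)\big|\le\omega(t-1)K(t-1)\,\|f\|_{L^2(\pi)}.$$
Proposition 3.3 gives in the same way $|\mu_t(f)|\le C\|f\|_{L^2(\pi)}$ for $t\ge1$, so the density exists.

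For $t\ge4$ one has $\lambda e^{-\lambda(t-1)}\le Ct^{-1}e^{-\lambda t/2}$. Hence
$$0\le K(t-1)-K(t)\le\frac Ct\,K(t/2)\le\frac Ct\,K(t).$$
We may therefore replace $K(t-1)$ by $K(t)$, and (1.2) follows by duality. The limit in total variation follows because the $L^2(\pi)$ norm dominates the $L^1(\pi)$ norm.

For (5.10), first take $f$ and $h$ bounded and continuous. Apply Corollary 5.7 to the two pairs given by Proposition 5.4(i). Then let $n\to\infty$, using Proposition 4.1 and dominated convergence in the initial point. The same passage to the limit shows that $Q_t$ has law $\pi$. The error is at most $\omega(t)K(t)\|f\|_{L^2(\pi)}\|h\|_{L^2(\pi)}$, so the estimate extends by density. ∎

**Remark 5.9.** The rate $K(t)$ is attained whenever $x_0\ne\bar x$. The leading term does not involve the instantaneous friction $\gamma$ or the initial velocity. It involves $U$ only through the equilibrium measure, although the time needed to reach this regime may depend on the barriers of $U$.

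For $d=1$, $m=\gamma=0$, $U=\rho x^2/2$ and the Caputo kernel, the theorem gives
$$\mathbb EX_t\sim\frac{x_0\,t^{-\alpha}}{\rho\,\Gamma(1-\alpha)}\qquad(x_0\neq0).$$
This agrees with the explicit Mittag-Leffler solution $\mathbb EX_t=x_0E_\alpha(-\rho t^\alpha)$.

## Appendix A. The free particle without inertia

We check that the scheme with $m=0$ satisfies (2.3). Put $\chi(p)=\gamma_n+\hat K_n(p)$, so that $\hat g_n(p)=1/(p\chi(p))$. Integrating (1.1) once gives
$$\gamma_n(X-x_0)+K_n*(X-x_0)=B^n-1*\nabla U_n(X).$$
By linearity, $X=x_0+\xi^n-g_n*\nabla U_n(X)$, where the centred Gaussian process $\xi^n$ solves $\gamma_n\xi^n+K_n*\xi^n=B^n$.

For each component, the double Laplace transform of the covariance of $\dot B^n$ is $(\chi(p)+\chi(p'))/(p+p')$. That of the covariance of $\xi^n$ is therefore
$$\hat g_n(p)\,\hat g_n(p')\,\frac{\chi(p)+\chi(p')}{p+p'}=\frac{p\,\hat g_n(p)+p'\hat g_n(p')}{pp'(p+p')}.$$
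With $\Phi_n(t)=\int_0^tg_n$, the right-hand side is the transform of
$$\Phi_n(t)+\Phi_n(t')-\Phi_n(|t-t'|).$$
Thus $\xi^n$ has stationary increments and variance $2\Phi_n(t)$ per component. As shown in Section 4, $\Phi_n(t)\to\int_0^tg$. The limit of these covariances is again a covariance, which also proves the existence of the process $\xi$ in (2.3).
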